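# Lyapunov spectrum of random neural networks with arbitrarily weak noise

Claude

*Autonomous unpublished manuscript*

## Abstract

A single-site formula for the Lyapunov spectrum of a large random recurrent network was recently derived by Clark and by Wang and Dai. Both derivations assume an exchange of limits, and both assume that mean-field theory describes the stationary state. Here the formula is proved for the discrete-time network with noise of any strength $\sigma>0$, with time sent to infinity before $N$. The proof is unconditional in three regimes: the network without leak; every coupling $g>1$, on an interval of time steps independent of $\sigma$; and every time step at strong noise. Elsewhere it requires only that the population autocovariance be time-translation invariant at large $N$. The upper edge of the spectrum is identified, which proves that the chaos is extensive, and the noiseless formula is recovered as $\sigma\to0$.

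## 1 Introduction

Lyapunov exponents describe a finite system followed for an infinite time. Mean-field theory describes an infinite system followed for a finite time. The two can disagree in at least two ways. Directions that expand over a long window may later be rotated into contracting ones, and the trajectory may eventually fall into a rare attracting state. Clark [1] and Wang and Dai [2] computed the Lyapunov spectrum of the random network of Sompolinsky, Crisanti, and Sommers [3] assuming that the two descriptions agree. This paper shows that any amount of noise excludes both failures.

### 1.1 Lyapunov exponents

Let $0<\delta\le1$, $a=1-\delta$, and $\phi=\tanh$. The network is

$$x(n+1)=a\,x(n)+\delta\,h(n),\qquad h(n)=J\phi(x(n))+\sigma\xi(n),\tag{1}$$

with independent $J_{ij}\sim\mathcal N(0,g^2/N)$ and $\xi_i(n)\sim\mathcal N(0,1)$. The model of [1] is $\sigma=0$. For $\sigma>0$ and fixed $J$, the transition density is positive and the drift is a bounded perturbation of a contraction. The chain therefore has a unique stationary law, which is ergodic. We take $x(n)$, $n\in\mathbb Z$, to be stationary, and write $\mathbb E_J$ for the average at fixed $J$.

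The gains are $d_i(n)=\phi'(x_i(n))$, and the Jacobian is $M(n)=aI+\delta JD(n)$ with $D(n)=\operatorname{diag}d_i(n)$. With $\Pi_m=M(m)\cdots M(1)$, the exponents $\lambda_1\ge\dots\ge\lambda_N$ satisfy

$$\sum_{i\le k}\lambda_i=\lim_{m\to\infty}\frac{e_k(m)}{m\delta}=\inf_m\frac{e_k(m)}{m\delta},\qquad e_k(m)=\mathbb E_J\log\|\wedge^k\Pi_m\|.\tag{2}$$

Here $\|\wedge^k\Pi\|$ is the product of the $k$ largest singular values of $\Pi$.

### 1.2 Attractor dimension and entropy rate

We describe the spectrum by

$$F_N(s)=\frac1N\#\{i:\lambda_i<s\},\qquad p_N(s)=\frac1N\sum_i(\lambda_i-s)_+ .$$

The function $p_N$ is convex, with derivative $F_N-1$. As in [1], the entropy rate means $h_{\rm KS}=Np_N(0)$. The attractor dimension means the Kaplan–Yorke dimension $D_{\rm KY}$, the interpolated value of $k$ at which $\sum_{i\le k}\lambda_i$ turns negative. Chaos is extensive if both quantities grow in proportion to $N$.

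### 1.3 Random neural networks

Let $\mu_N$ be the empirical law of the $N$ trajectories $x_i(\cdot)\in\mathbb R^{\mathbb Z}$. For a law $\mu$ on trajectories, let $\mu^G$ be the centered Gaussian law with covariance

$$\mathcal G\big[\sigma^2I+g^2\langle\phi\phi^T\rangle_\mu\big],\qquad \mathcal G[H](n,n')=\delta^2\sum_{k,l\ge0}a^{k+l}H(n-1-k,\,n'-1-l).\tag{3}$$

The mean-field equation is $\mu=\mu^G$. Appendix A shows that it has exactly one stationary solution $\mu_\sigma$ for $\sigma>0$. For $\sigma=0$ and $g>1$, it has exactly one nonzero stationary solution $\mu_0$ with summable covariance, which is the chaotic solution. We write $q=\langle x^2\rangle$ and $C^d(k)=\langle d(0)d(k)\rangle$ for averages in these solutions.

The single-site theory of [1] is as follows. Let $\alpha=ae^{-\delta s}$, $\gamma=\delta^2g^2e^{-2\delta s}$, and $L=S-\alpha$, where $(Sv)(n)=v(n+1)$. Let $D_0$ be the diagonal matrix of the gains of one neuron, indexed by time. For $\eta>0$ and kernels $A,P$, set $X=\eta+A$, $Y=\eta+\gamma D_0PD_0$, and

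$$R^{vu}_{00}=(Y+L^TX^{-1}L)^{-1},\quad R^{uv}_{00}=(X+LY^{-1}L^T)^{-1},\quad R^{vv}_{00}=R^{vu}_{00}L^TX^{-1}.$$

The self-consistency conditions and the predicted cumulative distribution are

$$A=\gamma\langle D_0R^{vu}_{00}D_0\rangle,\qquad P=\langle R^{uv}_{00}\rangle,\tag{4}$$

$$F_\sigma(s)=\lim_{\eta\to0^+}\langle R^{vv}_{00}(1,0)\rangle.\tag{5}$$

The predicted maximum exponent $s_*$ is the largest $s$ for which $0$ lies in the spectrum of $\mathcal T_s=L^TL-\gamma\operatorname{diag}C^d(k)$.

We use one condition, which excludes macroscopic oscillations of the population autocovariance.

**(S)** For every $k$, $\;N^{-1}\sum_i\big[\phi(x_i(1))\phi(x_i(k+1))-\phi(x_i(0))\phi(x_i(k))\big]\to0$ in probability.

**Theorem.** Let $g>0$, $0<\delta\le1$, and $\sigma>0$.

1. Equation (4) has a unique bounded positive semidefinite solution. There is a distribution function $F_\sigma$ such that Eq. (5) holds at each of its continuity points. The upper edge of its support is $s_*$.
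2. Under (S), $\mu_N\to\mu_\sigma$ in probability, and $F_N(s)\to F_\sigma(s)$ in probability at these points. If also $s_*>0$, then $h_{\rm KS}/N$ and $D_{\rm KY}/N$ converge to positive constants determined by $F_\sigma$.
3. Condition (S) holds if $\delta=1$, or if $\delta\sigma\ge3g$, or if $g>1$ and $\delta\ge\delta_0(g)$. Here $\delta_0(g)<1$ does not depend on $\sigma$.
4. If $g>1$, then $s_*>0$ for all sufficiently small $\sigma$. Statement 1 also holds for $\mu_0$, and $F_\sigma\to F_0$ weakly as $\sigma\to0$.

Thus, for $g>1$ and $\delta\ge\delta_0(g)$, the formula of [1] is the limit of the true spectrum in the order $m\to\infty$, $N\to\infty$, $\sigma\to0$, with no unproved assumption.

### 1.4 Roadmap

The derivation has three parts.

- Part 1 shows that windows of $m$ steps determine the partial sums of the exponents to within $CN/m$, uniformly in $N$.
- Part 2 computes finite windows at large $N$, derives Eq. (4), and removes the regularization.
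- Part 3 shows that the stationary state of the finite network obeys the mean-field equation as $N\to\infty$.

Parts 1 and 3 do not use (S). Section 3 treats the edge, the network without leak, and vanishing noise. Statement 3 is proved in Appendix B.

### 1.5 Related work

Extensive chaos was proposed in [3] and observed numerically in [4]. The maximum exponent of the noisy network was computed in [5, 6]. Equations (4) and (5) and the operator $\mathcal T_s$ are taken from Clark [1], who names the exchange of $N\to\infty$ and $\eta\to0$ as his main assumption, and who relies on a numerical solution for $F(s)<1$ below $s_*$. Wang and Dai [2] obtained equivalent equations and the finite-window potential in Eq. (9). They leave open both the exchange of limits and the replacement of the true gains by mean-field gains. Both papers draw on Deninger's determinant formula [7].

Rigorous mean-field limits for such networks are available on finite time intervals, from initial conditions independent of $J$ [8–10]. Asymptotic freeness [11] of weights and gains is known for a finite number of layers or steps [12, 13]. These results do not apply to the stationary law, which depends on $J$ through the infinite past.

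Several tools are adapted from other settings. Noise is used to bound Lyapunov exponents from below in [14]. Lower bounds on determinants, viewed as polynomials in a random potential, give convergence rates for Anderson models in [15]. The uniqueness argument for Eq. (4) is in the spirit of [16]. Part 3 combines the disorder-averaged density of [8, 9], the splitting into compact and weakly mixing parts from ergodic theory [17], and a first-moment count akin to those used for equilibria [18, 19].

### 1.6 Use of AI

The arguments and text were produced by an AI model, Claude. No simulations or numerical computations were performed.

## 2 Derivation

Constants $C,c>0$ may change from line to line. They never depend on $N$ or on the window length $m$. The symbol $\preceq$ denotes the positive semidefinite order.

### 2.1 Part 1: Finite windows determine the spectrum

This part uses only the following property of the trajectories.

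**(R)** If $\|J\|\le3g$, then $x$ is stationary given $J$, $\mathbb E_J|x(0)|^4\le C_0N^2$, and the density $\varrho$ of $(x(1),x(2))$ given $J$ and all other $x(n)$ is at most $\exp[C_0(N+|x(0)|^2+|x(3)|^2)]$.

The network satisfies (R). The moment bound follows from $x(n)=\delta\sum_{k\ge0}a^kh(n-1-k)$. By the Markov property, $\varrho$ is a product of three transition densities divided by its integral over $x(1),x(2)$. The product is at most $C^N$. Jensen's inequality with respect to a standard Gaussian bounds the integral below by $\exp[-C(N+|x(0)|^2+|x(3)|^2)]$.

**Minors of $J$.** The modulus of a $k\times k$ minor of $J$ is distributed as $\prod_{j\le k}g\chi_j/\sqrt N$, with independent chi variables. Its moment of order $-1/2$ is at most $C^k(N^k/k!)^{1/4}\le C^N$. There are at most $4^N$ minors. Hence, with probability tending to one, $\|J\|\le3g$ and *every* square minor has modulus at least $e^{-CN}$. Fix such a $J$.

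**Two steps connect any two subspaces.** Let $U,V$ be $N\times k$ matrices with orthonormal columns, which may depend on $J$ and on $x(n)$ for $n\ne1,2$. We claim that

$$\mathbb E_J\big(\log^-|Q|\big)^2\le CN^2,\qquad Q=\det\big(U^TM(2)M(1)V\big),\tag{6}$$

where $\log^-$ is the negative part of the logarithm.

Each gain enters through a rank-one term, so $Q$ is affine in each of the $2N$ gains. Its part of degree $k$ in both $d(1)$ and $d(2)$ is $\delta^{2k}\det(U^TJD(2)JD(1)V)$, in which the leak does not appear. For index sets $I,I'$ of size $k$, the Cauchy–Binet formula gives the coefficient of $\prod_{i\in I}d_i(2)\prod_{j\in I'}d_j(1)$ as

$$\delta^{2k}\det(U^TJ)_{\cdot,I}\;\det J_{I,I'}\;\det V_{I',\cdot}.$$

The squares of the last determinant sum over $I'$ to $1$. The squares of the first sum over $I$ to $\det(U^TJJ^TU)\ge(\det J)^2\max(1,3g)^{-2N}$. Some coefficient of $Q$ therefore has modulus at least $e^{-CN}$.

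Suppose first that $(x(1),x(2))$ has the standard Gaussian density $\varrho_0$. The gains are then independent, lie in $(0,1]$, and satisfy $\mathbb P(|d-z|\le t)\le C\sqrt t$ for all $z$. Hence $\mathbb E|u+vd|^{-1/4}\le C\max(|u|,|v|)^{-1/4}$. Integrating out the gains one at a time, and each time keeping the term that contains the large coefficient, gives $\int|Q|^{-1/4}\varrho_0\le e^{CN}$.

Under the true density, the variable $\Xi=\log(e^{-CN}|Q|^{-1/4}\varrho_0/\varrho)$ thus satisfies $\mathbb E_Je^{\Xi}\le1$. By (R),

$$-\tfrac14\log|Q|\le\Xi+CN+C\sum_{n=0}^3|x(n)|^2,$$

which proves Eq. (6).

**Approximate superadditivity.** Write a long product as $B'M(2)M(1)B$. Let $V$ contain the top $k$ left singular vectors of $B$, and $U$ the top $k$ right singular vectors of $B'$. Then

$$\|\wedge^k(B'M(2)M(1)B)\|\ge\|\wedge^kB'\|\,|Q|\,\|\wedge^kB\|.$$

Hence $e_k(m+m'+2)\ge e_k(m)+e_k(m')-CN$. Iteration gives $\delta\sum_{i\le k}\lambda_i\ge(e_k(m)-CN)/(m+2)$. Together with Eq. (2) and $e_k(m)\le CmN$, this yields

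$$0\le\frac{e_k(m)}{m\delta}-\sum_{i\le k}\lambda_i\le\frac{CN}{m}\qquad\text{for all }k,m.\tag{7}$$

The constant depends only on $g$, $\delta$, and $C_0$.

Taking $U=V=I$ in Eq. (6) bounds $\log^-|\det M(n)|$. It follows that $N^{-1}\log\|\wedge^k\Pi_m\|$ is bounded in mean square at fixed $m$, and that $\sum_i\lambda_i\ge-CN$. Since also $\lambda_1\le C$, the distributions $F_N$ are tight.

### 2.2 Part 2: Single-site theory and exchange of limits

In this part we assume (R), and we assume that $\mu_N$ converges in probability to a deterministic stationary law $\mu$.

**Freeness holds for all gains at once.** Let $W$ be a polynomial in $J$, $J^T$, and diagonal matrices $D_1,\dots,D_m$ with entries in $[-1,1]$. Let $\tau_D(W)$ be its trace when $J$ is replaced by a circular element $\mathsf J$ of variance $g^2$, free from the $D_j$. Then

$$\sup_D\big|N^{-1}\operatorname{tr}W-\tau_D(W)\big|\to0\quad\text{in probability}.\tag{8}$$

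For deterministic $D$, the Wick expansion gives $\mathbb E\,N^{-1}\operatorname{tr}W=\tau_D(W)+O(1/N)$ uniformly, because only noncrossing pairings of $J$ with $J^T$ survive [11]. On the convex set $\|J\|\le3g$, the normalized trace is $O(N^{-1/2})$-Lipschitz in the Frobenius norm. Compose it with the projection onto this set, which changes its mean by $o(1)$. Gaussian concentration then bounds the probability of a deviation $t$ by $2e^{-c_WN^2t^2}$. Both terms in Eq. (8) are Lipschitz in $D$ in the supremum norm, and a net of fixed mesh has $e^{O(N)}$ points. A union bound proves Eq. (8).

Because of the supremum, the dependence of the gains on $J$ is irrelevant. Normalized traces converge to a trace $\tau$, under which $\mathsf J$ is free from gains with law $\mu$. By polynomial approximation, the same holds for continuous functions of bounded self-adjoint polynomials.

**Convergence of the spectrum.** Put $\tilde\Pi_m=e^{-m\delta s}\Pi_m$ and

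$$p^{(m)}(s)=\frac1{2m\delta}\,\tau\log\big(1+\tilde\Pi_m^*\tilde\Pi_m\big).\tag{9}$$

By Eq. (7), $p_N(s)$ is within $C/m$ of $\max_k(Nm\delta)^{-1}\mathbb E_J\log\|\wedge^k\tilde\Pi_m\|$. This maximum is at most $p^{(m)}(s)+o(1)$, since $\|\wedge^kB\|^2\le\det(I+B^TB)$.

For the reverse bound, choose $t\in[1,2]$ that is not an atom of the limiting singular-value law of $\tilde\Pi_m$. Let $k/N$ increase slowly to the mass of this law above $t$. Then $N^{-1}\log\|\wedge^k\tilde\Pi_m\|$ converges to the integral of the logarithm over $(t,\infty)$. The convergence holds in probability, and in mean by the mean-square bound of Part 1. The integral is within $\frac12\log5$ of $m\delta p^{(m)}(s)$.

Therefore $|p_N-p^{(m)}|\le C/m+o(1)$ in probability. It follows that $p^{(m)}$ has a limit $p$, and that

$$p_N(s)\to p(s)\ \text{in probability},\qquad|p(s)-p^{(m)}(s)|\le C/m.\tag{10}$$

By convexity and tightness, $F_N$ converges to the distribution function $F=1+p'$ at its continuity points.

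**The regularized determinant has the same limit.** In the free model, let $(Kv)(n)=v(n+1)-e^{-\delta s}M(n)v(n)$. Let $\operatorname{Tr}H=\tau(H(0,0))$ be the trace per time step, which is cyclic by stationarity. Let $K_m$ consist of rows $1,\dots,m$ of $K$, and define

$$\Psi_\eta=\frac1{2\delta}\operatorname{Tr}\log(KK^*+\eta^2),\qquad\Psi_{m,\eta}=\frac1{2m\delta}(\operatorname{tr}\otimes\tau)\log(K_mK_m^*+\eta^2).$$

The matrix $K_m$ contains a square block-triangular matrix with unit diagonal, so $K_mK_m^*\succeq C^{-m}$. Determinant inequalities at finite $N$ therefore pass to $\Psi_{m,\eta}$, including at $\eta=0$.

Fischer's inequality makes $m\Psi_{m,\eta}$ subadditive in $m$. For $\eta>0$, we have $\Psi_{m,\eta}\to\Psi_\eta$ by polynomial approximation, since $K_mK_m^*$ is a section of the tridiagonal operator $KK^*$. The limits in $m$ and in $\eta$ are both infima, so they commute:

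$$\lim_{\eta\to0}\Psi_\eta=\lim_{m\to\infty}\Psi_{m,0}.$$

Eliminating the triangular block gives $\det(K_mK_m^T)=\det\sum_{j=0}^m\tilde\Pi_j^T\tilde\Pi_j$, where $\tilde\Pi_0=I$. Hence $\Psi_{m,0}\ge p^{(m)}$. For the other direction, use

$$\sum_{j=0}^{rm}\tilde\Pi_j^T\tilde\Pi_j\preceq C^m\sum_{l=0}^r\tilde\Pi_{lm}^T\tilde\Pi_{lm},\qquad\det(I+B^THB)\le\det H\,\det(I+B^TB)\quad(H\succeq I).$$

Applying the second inequality once per block of length $m$ gives $\Psi_{rm,0}\le p^{(m)}+C/r$. Consequently,

$$\lim_{\eta\to0}\Psi_\eta(s)=p(s).\tag{11}$$

**Differentiation in $s$.** Replace $e^{-\delta s}$ by a complex number $z$. By Cauchy–Binet, $\det(K_mK_m^*+\eta^2)$ is a sum of squared moduli of polynomials in $z$. It does not depend on $\arg z$, which can be removed by multiplying rows and columns by phases. Averaging over $\arg z$ shows that it is a polynomial in $|z|^2$ with nonnegative coefficients. Thus $\Psi_\eta$ is convex in $s$, and Eq. (11) may be differentiated wherever $p'$ exists.

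Following [1], introduce

$$\mathcal B=\begin{pmatrix}\eta&K\\-K^*&\eta\end{pmatrix},\qquad\mathcal B^{-1}=\begin{pmatrix}R^{uv}&R^{uu}\\R^{vv}&R^{vu}\end{pmatrix}.$$

Here $R^{uv}=\eta(KK^*+\eta^2)^{-1}$, $R^{vu}=\eta(K^*K+\eta^2)^{-1}$, and $R^{vv}=(K^*K+\eta^2)^{-1}K^*$. Since $\partial_sK=\delta(S-K)$,

$$1+\partial_s\Psi_\eta=\tau\big(R^{vv}(1,0)\big)+\eta\operatorname{Tr}R^{vu}.$$

The last term tends to the spectral mass of $K^*K$ at zero. This mass vanishes because $\Psi_\eta\ge p\ge0$. Hence $F(s)=\lim_{\eta\to0}\tau(R^{vv}(1,0))$ at continuity points. By Eq. (8), $\tau(R^{vv}(1,0))$ is the large-$N$ limit of the normalized response at fixed $\eta$. This proves the exchange of limits assumed in [1].

**The single-site equations.** Let $\mathsf E$ be the conditional expectation onto functions of the gains. The sum over noncrossing pairings gives, for a word $W$,

$$\mathsf E[\mathsf JW]=g^2\sum_{W=W_1\mathsf J^*W_2}\tau(W_1)\,\mathsf E[W_2],\tag{12}$$

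and likewise with $\mathsf J$ and $\mathsf J^*$ exchanged. Write $K=L-\delta e^{-\delta s}\mathsf JD_0$, and expand $\mathcal B^{-1}$ in a Neumann series at large $\eta$. Applying Eq. (12) to $\mathcal B\mathcal B^{-1}=1$ gives

$$\begin{pmatrix}\eta+A&L\\-L^T&\eta+\gamma D_0PD_0\end{pmatrix}\mathsf E[\mathcal B^{-1}]=1,\qquad A=\gamma\,\tau(D_0R^{vu}D_0),\quad P=\tau(R^{uv}),$$

with $\tau$ applied to each pair of times. This identity is analytic in $\eta$, so it holds for all $\eta>0$. Block inversion gives Eqs. (4) and (5).

For uniqueness, note that at fixed $\eta$ the kernels of any positive semidefinite solution lie between two positive multiples of the identity. Given two solutions, let $t\ge1$ be the least factor within which their kernels agree in the order $\preceq$. If $t>1$, adding $\eta$ makes their operators $X$ and $Y$ agree within a factor $t'<t$. Inverses, sums, congruences, and averages preserve this property. By Eq. (4) the kernels then agree within $t'$, a contradiction.

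**Independent trajectories.** Parts 1 and 2 also apply when the $x_i(\cdot)$ are independent samples of $\mu_\sigma$, independent of $J$. Property (R) then holds with $C_0$ depending only on $q$ and on a lower bound for the spectral density, which Appendix A provides. Thus $F_\sigma$ is well defined whether or not (S) holds, and so is $F_0$ for $g>1$.

### 2.3 Part 3: Mean-field theory of the stationary state

The random measures $\mu_N$ are tight because $\mathbb E|x(0)|^2\le CN$. Let $\mu$ be a limit in distribution along a subsequence. It may be random, but its distribution is invariant under time shifts. We prove that, for all $g$, $\delta$, and $\sigma>0$,

$$\mu=\mu^G\quad\text{almost surely}.\tag{13}$$

The first step shows that $\mu$ has a density with respect to $\mu^G$. The second shows that this density can depend only on a stable, nearly periodic component of the activity. The third closes that component into a periodic orbit and shows that it too is Gaussian.

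**A first-moment inequality.** Fix an invertible $T\times T$ matrix $\Lambda$, a positive definite matrix $\Gamma$, and a bounded continuous map $\psi:\mathbb R^T\to\mathbb R^T$. Let $\mathcal N_\Gamma$ denote the centered Gaussian density with covariance $\Gamma$. For $y_1,\dots,y_N\in\mathbb R^T$ with empirical law $\nu_y$, define

$$W_J(y)=|\det\Lambda|^N\prod_i\mathcal N_\Gamma\Big(\Lambda y_i-\sum_jJ_{ij}\psi(y_j)\Big).$$

Let $\rho_\nu(z)=|\det\Lambda|\,\mathcal N_{\Gamma+g^2\langle\psi\psi^T\rangle_\nu}(\Lambda z)$. Suppose that $y$ has density $\varrho$ given $J$ and possibly further variables. Let $\mathcal E_N$ be events determined by these variables, with probabilities bounded below. Then every limit in distribution $\nu$ of $\nu_y$, conditioned on $\mathcal E_N$, satisfies

$$\mathbb E\,\mathrm{KL}(\nu\|\rho_\nu)\le\limsup_N\frac1N\,\mathbb E\Big[\log\frac{\varrho(y)}{W_J(y)}\Bigm|\mathcal E_N\Big].\tag{14}$$

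To prove this, note that averaging over $J$ at fixed $y$ gives $\mathbb EW_J(y)=\prod_i\rho_{\nu_y}(y_i)$. The relative entropy is the supremum of $I_f(\nu)=\langle f\rangle_\nu-\log\int e^f\rho_\nu$ over countably many bounded continuous $f$.

The covariances of the $\rho_\nu$ lie in a compact set of positive definite matrices. Cover it by finitely many cells, on each of which $\rho_\nu\le e^\epsilon\rho_*$ and $\int e^f\rho_\nu\ge e^{-\epsilon}\int e^f\rho_*$ for one Gaussian $\rho_*$. Each cell contributes at most $e^{2\epsilon N}$ to $\int e^{NI_f(\nu_y)}\mathbb EW_J\,dy$. This integral is therefore at most $e^{o(N)}$, and the same holds for the maximum $\bar I$ of finitely many $I_f$. Jensen's inequality gives $\mathbb E[N\bar I(\nu_y)-\log(\varrho/W_J)\mid\mathcal E_N]\le o(N)$. Equation (14) follows by continuity of $\bar I$ and monotone convergence.

**Step 1: Absolute continuity.** Apply Eq. (14) to $y_i=(x_i(0),\dots,x_i(m))$, with

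$$\Lambda y=(x(0),h(0),\dots,h(m-1)),\quad\psi=(0,\phi(x(0)),\dots,\phi(x(m-1))),\quad\Gamma=\operatorname{diag}(1,\sigma^2,\dots,\sigma^2).$$

Then $\varrho/W_J$ is the stationary density of $x(0)$ divided by a standard Gaussian density. The stationary density is at most $(2\pi\delta^2\sigma^2)^{-N/2}$, so the right side of Eq. (14) is bounded independently of $m$. By shift invariance and monotone convergence, the laws of the whole sequence $h$ under $\mu$ and $\mu^G$ have finite expected relative entropy. Since $h$ determines $x$, we have $\mu\ll\mu^G$ almost surely.

**Step 2: The recurrent component.** Let $\mathcal H$ be the closed span of the $x(n)$ in $L^2(\mu^G)$. Appendix C defines its recurrent subspace $\mathcal K$. Write $x(n)=b(n)+\zeta(n)$, with $b(n)\in\mathcal K$ and $\zeta(n)\perp\mathcal K$.

Expand $(d\mu/d\mu^G)^{1/2}$ in Wiener chaos. Its $j$th coefficient is a symmetric tensor in $\mathcal H^{\otimes j}$. Contracting this tensor with itself over $j-1$ indices gives a shift-invariant positive operator of trace at most one. By property (a) of Appendix C, its range lies in $\mathcal K$, so the tensor lies in $\mathcal K^{\otimes j}$. The density thus depends only on $b$. In particular, under $\mu$ the process $\zeta$ keeps its Gaussian law and is independent of $b$.

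Let $\bar\phi_n(z)=\mathbb E\,\phi(z+\zeta(n))$, and write $\phi(x(n))=\bar\phi_n(b(n))+\chi(n)$. The two sequences on the right are mutually orthogonal in $L^2(\mu)$. The first is almost compact in the sense of Appendix C, because it is a uniformly continuous function of $b(n)$ and $\operatorname{Var}\zeta(n)$. The second is transient, because Gaussian interpolation and $|\phi'|\le1$ give $|\langle\chi(n)\chi(n')\rangle|\le|C^\zeta(n,n')|$, where $C^\zeta$ is the covariance of $\zeta$. By properties (a) and (b), $\bar\phi_n(b(n))$ is the recurrent part of $\phi(x(n))$.

By Eq. (3), the map $h(n)\mapsto\sigma\mathbf e_n\oplus g\phi(x(n))$ embeds $\mathcal H$ isometrically in $\ell^2\oplus L^2(\mu)$. The basis vectors $\mathbf e_n$ form a transient sequence. Therefore

$$\frac{b(n+1)-ab(n)}\delta\mapsto0\oplus g\bar\phi_n(b(n)),\qquad\frac{\zeta(n+1)-a\zeta(n)}\delta\mapsto\sigma\mathbf e_n\oplus g\chi(n).\tag{15}$$

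The second relation implies a stability bound. Let $\bar C(n,n')=\langle\bar\phi_n'(b(n))\bar\phi_{n'}'(b(n'))\rangle_\mu$. Given $b$, the first-chaos part of $\chi(n)$ is $\bar\phi_n'(b(n))\zeta(n)$. With $\circ$ denoting the entrywise product,

$$C^\zeta\succeq\mathcal G[\sigma^2I+g^2\bar C\circ C^\zeta].$$

Let $\Upsilon_j$ be the causal solution of $\Upsilon_j=\mathcal G[\mathbf e_j\mathbf e_j^T+g^2\bar C\circ\Upsilon_j]$, and set $\kappa(n,j)=\Upsilon_j(n,n)$. This kernel is nonnegative, vanishes for $n\le j$, and equals $\delta^2$ for $n=j+1$. Iterating the inequality for $C^\zeta$ gives $\sum_j\kappa(n,j)\le R$, where $R=1+g^2/\sigma^2$.

By shift invariance, the matrix powers of $\kappa$ satisfy $\mathbb E\sum_n\kappa^r(n,0)=\mathbb E\sum_j\kappa^r(0,j)\le R^r$. The positive weights $\omega_n=\sum_{r\ge0}(2R)^{-r}\kappa^r(n,0)$, $n\ge0$, thus satisfy almost surely

$$\omega_0=1,\qquad\sum_n\omega_n<\infty,\qquad\sum_{j\ge0}\kappa(n,j)\omega_j\le2R\,\omega_n.\tag{16}$$

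**Step 3: Closing the orbit.** Fix a $\mu$ that has all the almost sure properties above and lies in the support of the limiting distribution. Fix $t>0$ and a length $T$.

For $0\le n\le T$, approximate $b(n)$ in $\mathcal H$, to accuracy $\epsilon$, by a finite sum $\sum_kc_{nk}h(k)$. By Eq. (15), $\sigma^2\sum_kc_{nk}^2\le\epsilon^2$. Form the same sums in the finite network:

$$b^N(n)=\sum_kc_{nk}h(k)=J\sum_kc_{nk}\phi(x(k))+\sigma\sum_kc_{nk}\xi(k).$$

Let $\mathcal E_N$ be the event that $\|J\|\le3g$, that each of these noise terms has norm at most $2\epsilon\sqrt N$, and that $\mu_N$ lies in a small neighborhood of $\mu$. Its probability is bounded below along the subsequence.

Below, $o(1)$ refers to taking $N\to\infty$, then shrinking the neighborhood, then taking $\epsilon\to0$. On $\mathcal E_N$, the empirical law of $b^N$ is within $o(1)$ of the law of $b$ under $\mu$. Equation (15) also gives

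$$\big|b^N(n+1)-ab^N(n)-\delta J\bar\phi_n(b^N(n))\big|=o(1)\sqrt N,$$

$$|b^N(T)-b^N(0)|\le\big(3\|b(T)-b(0)\|_{\mathcal H}+o(1)\big)\sqrt N.$$

Indeed, apart from the noise terms, each vector on the left is $J$ applied to a bounded continuous function of the single-neuron trajectories, whose empirical norm converges to its norm in $L^2(\mu)$.

Perturb this approximate orbit with fresh standard Gaussian noise $\xi'$:

$$\Delta(0)=0,\qquad\Delta(n+1)=\big[a+\delta J\operatorname{diag}\bar\phi_n'(b^N(n))\big]\Delta(n)+\delta\sqrt{t\omega_n}\,\xi'(n).$$

Given $J$ and $x$, the vector $\Delta(n)$ is Gaussian. Its covariance $\Sigma(n)$ is a polynomial covered by Eq. (8). In each of its words every $\mathsf J$ precedes every $\mathsf J^*$, so only the nested pairing contributes to Eq. (12). Summing these pairings reproduces the recursion for $\Upsilon_j$. Thus $\mathsf E\,\Sigma(n)$ is a scalar, equal to $t\sum_{j\ge0}\kappa(n,j)\omega_j+o(1)$.

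Apply Eq. (8) once more, with the diagonal of $\Sigma(n)$ as an additional diagonal matrix. This gives $N^{-1}\sum_i\Sigma_{ii}^2=(N^{-1}\operatorname{tr}\Sigma)^2+o(1)$. By Eq. (16),

$$\frac1N\sum_i\mathbb E\Delta_i(n)^2\le Ct\omega_n+o(1),\qquad\frac1N\sum_i\mathbb E\Delta_i(n)^4\le C(t\omega_n)^2+o(1).\tag{17}$$

Now set $y(n)=b^N(n)+\Delta(n)$ for $1\le n\le T$, and close the orbit by defining $y(0)=y(T)$. Apply Eq. (14), conditioning on $J$ and $x$, with

$$(\Lambda y)_n=\frac{y(n+1)-ay(n)}\delta,\quad\psi_n=\bar\phi_n(y(n)),\quad\Gamma=t\operatorname{diag}\omega_n,\qquad0\le n<T.$$

Here $|\det\Lambda|=\delta^{-T}(1-a^T)$. The residual at step $n$ has the form $\sqrt{t\omega_n}\,\xi'(n)+\varepsilon(n)$, so

$$\log\frac\varrho{W_J}=-N\log(1-a^T)+\sum_n\Big[\frac{\xi'(n)\cdot\varepsilon(n)}{\sqrt{t\omega_n}}+\frac{|\varepsilon(n)|^2}{2t\omega_n}\Big].$$

For $n\ge1$, the error $\varepsilon(n)$ consists of the error of $b^N$ and $J$ applied to a Taylor remainder. It is independent of $\xi'(n)$, so the cross term has zero mean. Equation (17) gives $N^{-1}\mathbb E|\varepsilon(n)|^2\le C(t\omega_n)^2+o(1)$. At the closing step,

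$$N^{-1}\mathbb E|\varepsilon(0)|^2\le C\big(\|b(T)-b(0)\|_{\mathcal H}^2+t\omega_T\big)+o(1),$$

and we bound the cross term by Cauchy–Schwarz.

By property (c) of Appendix C, we can let $T\to\infty$ along times at which $b(T)\to b(0)$. The right side of Eq. (14) is then at most $Ct\sum_n\omega_n$ in the limit, and this tends to zero with $t$.

In these limits, the empirical law of $y$ on any fixed window of positive times converges to the law of $b$. Relative entropy decreases under marginalization and is jointly lower semicontinuous. Hence, under $\mu$, the variables $(b(n+1)-ab(n))/\delta$, $n\ge1$, are centered Gaussian with covariance $g^2\langle\bar\phi_n(b(n))\bar\phi_{n'}(b(n'))\rangle_\mu$. By Eq. (15), this is also their law under $\mu^G$. Shift invariance extends the conclusion to all $n$. Since $d\mu/d\mu^G$ depends only on these variables, it equals one. This proves Eq. (13).

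Under (S), $\mu^G$ is stationary, so $\mu=\mu_\sigma$. Part 2 then applies to the network and gives $F_N\to F_\sigma$.

## 3 Results

### 3.1 Upper edge of the spectrum

We use the Schur test in the following form. Let $w(\theta)$ be a bounded symbol and $\hat V$ a finite positive symmetric measure. If $wu\ge\hat V*u$ for some integrable $u>0$, then the operator $w-\hat V*$ is positive semidefinite.

The gain is an even function of $x$, so its centered covariance is a series in even powers of the correlation of $x$, with nonnegative coefficients. It is therefore nonnegative. By Appendix A, its spectral density lies between two positive constants.

Define $s_c$ by $e^{\delta s_c}=a+\delta g\langle d\rangle$. At $s=s_c$, the operator $L^TL-\gamma\langle d\rangle^2$ has symbol $2\alpha(1-\cos\theta)$. The remaining potential in $\mathcal T_s$ is nonpositive and nonzero, so a slowly varying test sequence has negative energy. Moreover, $e^{2\delta s}\mathcal T_s$ increases strictly for $s\ge s_c$. Hence $s_*>s_c$, the operator $\mathcal T_s$ has a negative direction for $s_c<s<s_*$, and it is strictly positive for $s>s_*$.

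Fix $s>s_c$, so that $\alpha<1$. Let $Z=X^{1/2}L^{-T}YL^{-1}X^{1/2}$, and let $\operatorname{Tr}$ include the average over gains. Then

$$2\delta\Psi_\eta=\operatorname{Tr}\log X+\operatorname{Tr}\log(Y+L^TX^{-1}L)-\operatorname{Tr}AP=\operatorname{Tr}\log(1+Z)-\operatorname{Tr}AP.\tag{18}$$

To check the first equality, note that Eq. (4) makes the middle expression stationary in $A$ and $P$. Its derivative in $\eta$ is thus $\operatorname{Tr}(R^{uv}+R^{vu})$, as for the left side, and both are $2\log\eta+o(1)$ at large $\eta$. The second equality uses multiplicativity of the Fuglede–Kadison determinant and $\operatorname{Tr}\log L^TL=0$.

Since $R^{uv}_{00}=X^{-1/2}Z(1+Z)^{-1}X^{-1/2}$, we have $0\le\operatorname{Tr}AP\le\operatorname{Tr}Z(1+Z)^{-1}$. Therefore

$$\operatorname{Tr}\Big[\log(1+Z)-\frac Z{1+Z}\Big]\le2\delta\Psi_\eta\le\operatorname{Tr}Z.\tag{19}$$

The bounds $R^{uv}_{00}\preceq L^{-T}YL^{-1}$ and $R^{vu}_{00}\preceq L^{-1}XL^{-T}$ give, for the Fourier symbols,

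$$|\hat L|^2\hat P\le\eta+\gamma\,\hat C^d*\hat P,\qquad\hat X\le\eta+\gamma\,\hat C^d*\big(\hat X/|\hat L|^2\big).\tag{20}$$

The measure $\hat C^d$ is an atom $\langle d\rangle^2$ at zero plus a bounded density, and $|\hat L|^2-\gamma\langle d\rangle^2\ge c$. Thus $\|P\|\le C(\eta+\operatorname{Tr}P)$ and $\|X\|\le C\operatorname{Tr}X$, uniformly in $\eta$. The lower bound on the density gives $\langle Y\rangle\succeq c(\eta+\operatorname{Tr}P)$. Together these imply

$$\|Z\|\le C\,\operatorname{Tr}X\,(\eta+\operatorname{Tr}P)\le C'\operatorname{Tr}Z.\tag{21}$$

Suppose $s>s_*$. Integrating the first inequality of Eq. (20) against $\hat P$ gives $c(\operatorname{Tr}P)^2\le\eta\operatorname{Tr}P$. Also $\operatorname{Tr}X\le\eta+\gamma\operatorname{Tr}P$, because $\operatorname{Tr}R^{vu}=\operatorname{Tr}R^{uv}$. Hence $\|Z\|\le C\eta^2$, and $p(s)=0$.

Suppose instead that $s_c<s<s_*$ and $p(s)=0$. By Eq. (21), a fixed fraction of the spectrum of $Z$ exceeds $c\|Z\|$. Equation (19) then forces $\|Z\|\to0$ as $\eta\to0$. The formula for $R^{uv}_{00}$ gives

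$$(1+\|Z\|)\,|\hat L|^2\hat P\ge\gamma\,\hat C^d*\hat P.$$

The Schur test, followed by $\eta\to0$, yields $\mathcal T_s\succeq0$, a contradiction. Thus $p(s)>0$ exactly when $s<s_*$, which completes Statement 1.

### 3.2 Attractor dimension and entropy rate

Under (S), $h_{\rm KS}/N\to p(0)$, which is positive exactly when $s_*>0$. For $0<u<1$, the sum $N^{-1}\sum_{i\le uN}\lambda_i$ converges to the concave function $\inf_s[p(s)+us]$. If $s_*>0$, this function is positive for small $u$, and concavity gives

$$\frac{D_{\rm KY}}N\to\sup\Big\{u<1:\inf_s\,[p(s)+us]\ge0\Big\}>0.$$

This completes Statement 2.

For an explicit criterion, test $\mathcal T_0$ on the correlation function $r$ of Appendix A. In that notation $\mathcal T_0=\delta^2(\mathcal L-f'(r))$, so Eq. (24) gives

$$\delta^{-2}(r,\mathcal T_0r)=\frac{\sigma^2}q+\sum_k\big[r(k)f(r(k))-r(k)^2f'(r(k))\big].$$

Every term of the sum is nonpositive. Keeping only $k=0$ shows that $s_*>0$ whenever

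$$\sigma^2<g^2\big(q\langle\phi'^2\rangle-\langle\phi^2\rangle\big).\tag{22}$$

The bracket is positive for $q>0$ by the Gaussian Poincaré inequality. For $g>1$, the variance $q$ stays in a compact subset of $(0,\infty)$ as $\sigma\to0$, so Eq. (22) holds for weak noise.

The bracket grows like $\sqrt q$, and $q\ge\delta^2\sigma^2$. Equation (22) therefore also holds at $\sigma=3g/\delta$ for large $g$. By Statement 3, every time step admits parameters at which extensive chaos is proved unconditionally.

### 3.3 Network without leak

At $\delta=1$, the mean-field variables $x(n)$ are independent, with variance $q=\sigma^2+g^2\langle\phi^2\rangle$. The kernels are then scalars. With $u=XP$ and $XY=\eta X+\gamma ud^2$, Eq. (4) gives

$$u=\Big\langle\frac{XY}{1+XY}\Big\rangle,\qquad\Big\langle\frac{\gamma d^2}{1+XY}\Big\rangle\le1.$$

Part 2 showed that $\eta\operatorname{Tr}R^{vu}\to0$, so $\eta P$ and $\eta X$ vanish with $\eta$. The two relations become the optimality conditions of a concave maximization, and Eq. (18) becomes

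$$p(s)=\frac12\max_{u\ge0}\Big[\big\langle\log(1+ug^2e^{-2s}d^2)\big\rangle-u\Big].\tag{23}$$

The maximizer is $1-F_\sigma(s)$. The exponent $\lambda$ at rank fraction $u$ thus solves

$$\Big\langle\frac{g^2d^2}{e^{2\lambda}+ug^2d^2}\Big\rangle=1.$$

This has the form of Newman's law for products of independent matrices [20]. Here it holds, for all $g,\sigma>0$, although the same $J$ acts at every step and generates the gains.

### 3.4 Vanishing noise

Let $g>1$. By Appendix A, the spectral density of $\mu_\sigma$ converges uniformly to that of $\mu_0$, which is strictly positive. Independent samples of $\mu_\sigma$ therefore satisfy (R) with one constant $C_0$ for all small $\sigma\ge0$. The bound $|p-p^{(m)}|\le C/m$ in Eq. (10) is consequently uniform in $\sigma$. Each $p^{(m)}$ depends continuously on the law of $m$ consecutive gains. Hence $p$ is continuous at $\sigma=0$, and convexity gives $F_\sigma\to F_0$. This completes Statement 4.

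## 4 Discussion

We proved the single-site formula for the infinite-time Lyapunov spectrum of the noisy network, and with it extensive chaos, in the regimes of Statement 3. The noise has two roles. It prevents an expanding subspace from aligning too closely with directions that later contract, and it bounds the information that the stationary state carries about the couplings.

Three limitations remain. First, (S) is not proved for small time steps at weak noise. By Eq. (13), it can fail only if the deterministic equation $\mu=\mu^G$ has a nonstationary solution defined for all times, so what remains is a question about the mean-field equation alone. Second, the noise is removed after $N\to\infty$ and $\delta$ is held fixed. The exactly noiseless finite network and the continuous-time limit are not covered. Third, the edge theorem concerns the limiting distribution and does not exclude $o(N)$ exponents above $s_*$.

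## Appendix A: Stationary mean-field solution

This appendix proves the properties of $\mu_\sigma$ used above. Write the stationary covariance as $qr(k)$, with $r(0)=1$. The mean-field equation is

$$\mathcal Lr=\frac{\sigma^2}q\mathbf e_0+f(r),\qquad\mathcal L=1+\frac a{\delta^2}(2-S-S^{-1}).\tag{24}$$

Here $f(r)=f_q(r)=(g^2/q)\langle\phi(x)\phi(x')\rangle$, for Gaussians of variance $q$ and correlation $r$. The Hermite expansion gives $f(r)=\sum_{j\text{ odd}}w_jr^j$, with $w_j\ge0$, $w_1=g^2\langle d\rangle^2$, and $w_3>0$. Also $f'(r(k))=g^2C^d(k)$.

For $r>0$, $f_q(r)$ decreases strictly in $q$. Indeed, $\phi(\sqrt qz)/\sqrt q$ decreases in $q$ for $z>0$, and folding the Gaussian integral onto the positive quadrant leaves a positive kernel.

Let $\ell(\theta)\ge1$ be the symbol of $\mathcal L$, and $\nu$ the spectral measure of $r$. Densities refer to $d\theta/2\pi$. Then

$$\ell\nu=\sigma^2/q+\sum_jw_j\nu^{*j}.\tag{25}$$

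### A.1 Existence and decay

Let $\sigma>0$. The mean-field map is weakly continuous on the compact convex set of symmetric spectral measures of mass at most $\sigma^2+g^2$. Schauder's theorem gives a solution. Every solution has $w_1<1$, since $(\ell-w_1)\nu\ge\sigma^2/q$, while $\ell-1=O(\theta^2)$ and $\nu$ is finite.

Split $\nu=\nu_a+\nu_s$ into absolutely continuous and singular parts, and let $r_s$ be the transform of $\nu_s$. Every convolution containing $\nu_a$ is absolutely continuous, so

$$\ell\nu_a\ge\sum_jjw_j\,\nu_s^{*(j-1)}*\nu_a,\qquad\ell\nu_s\le\sum_jw_j\nu_s^{*j}.$$

The first inequality and the Schur test give $\mathcal L-f'(r_s)\succeq0$. Test this on $\vartheta r_s$, with $\vartheta(k)=e^{-\epsilon|k|}$:

$$\sum\vartheta^2r_s^2f'(r_s)\le\sum\vartheta^2r_s\,\mathcal Lr_s+O(\epsilon)\le\sum\vartheta^2r_sf(r_s)+O(\epsilon).$$

The error comes from $\sum_k(\vartheta(k+1)-\vartheta(k))^2$. The last step uses the second inequality above and the nonnegative Fourier transform of $\vartheta^2r_s$. Since $r^2f'(r)-rf(r)\ge2w_3r^4$, we obtain $r_s=0$.

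Hence $r(k)\to0$, and $\mathcal L|r|\le(1-c)|r|$ at all lags beyond some $k_0$. Summing this inequality gives

$$\sum_{k>k_0}|r(k)|\le C|r(k_0)|.\tag{26}$$

So $r$ is summable.

### A.2 Uniqueness

Let $\sigma\ge0$ and $q>0$, and let $r$ be a summable solution. The density $\nu$ is continuous. The set $O$ on which it is positive is open, symmetric, and contains $O+O+O$ by Eq. (25). It is therefore the whole circle, and $\nu$ lies between positive constants.

*The correlation is nonnegative.* The Schur test with $u=\nu$ gives $H=\mathcal L-f(r)/r\succeq0$. Let $r_\pm$ be the positive and negative parts of $r$. Since $Hr$ is supported at $0$ and $r_-(0)=0$, we have $(r_-,Hr_-)=(r_-,Hr_+)\le0$. Thus $Hr_-=0$. For $a>0$, evaluating this at $0$ gives $r_-(\pm1)=0$, and recursion gives $r_-=0$. For $a=0$, Eq. (24) gives $f(1)\le1$, and then $r(k)=0$ for $k\ne0$ because $|r(k)|<1$.

*The linearization is positive on odd sequences.* Write the transform of a real odd sequence $\psi\in\ell^2$ as $i\nu u$, with $u$ odd. Substituting Eq. (25) and symmetrizing gives

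$$\big(\psi,[\mathcal L-f'(r)]\psi\big)=\frac{\sigma^2}q\int\nu u^2+\sum_j\frac{w_j}{j+1}\int_{\theta_0+\dots+\theta_j=0}\Big[\sum_{i=0}^ju(\theta_i)\Big]^2\prod_{i=0}^j\nu(\theta_i).$$

This is the identity behind the positivity of linearized collision operators in kinetic theory. The term $j=3$ is at least $c\int u^2$, because $\nu\ge c$ and the four angles are pairwise independent under the uniform measure.

A maximum principle follows. If $\psi\in\ell^2$, $\psi(k_0)\ge0$, and $[\mathcal L-f'(r)]\psi\ge0$ for $k>k_0\ge0$, then $\psi\ge0$ for $k>k_0$. To see this, test against the negative part of $\psi$ on that half-line and use its odd extension.

*Comparison.* Take two solutions with $q_1\le q_2$, and let $\psi=r_1-r_2$. Monotonicity in $q$ and convexity of $f$ on $[0,1]$ give $\mathcal L\psi\ge f_{q_2}'(r_2)\psi$ for $k>0$. Hence $\psi\ge0$. Since $\psi(0)=0$,

$$0\ge(\mathcal L\psi)(0)=\sigma^2(q_1^{-1}-q_2^{-1})+f_{q_1}(1)-f_{q_2}(1).$$

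This forces $q_1=q_2$. Exchanging the two solutions then gives $r_1=r_2$.

### A.3 Vanishing noise

Let $g>1$. The bounds $w_1<1$ and $q\le\sigma^2+g^2$ keep $q$ in a compact subset of $(0,\infty)$. The maximum principle, applied to $r(k-1)-r(k)$ with $k_0=1$, shows that $r$ is nonincreasing for $k\ge0$.

Any pointwise limit as $\sigma\to0$ solves the noiseless equation and decreases to some $r_\infty\ge0$ with $f(r_\infty)=r_\infty$. Nonnegativity on odd sequences passes to the limit and gives $f'(r_\infty)\le1$. Strict convexity then forces $r_\infty=0$ and $w_1\le1$.

If $w_1=1$, summing $\mathcal Lr-r\ge w_3r^3$ over all lags gives $0\ge w_3$, which is false. So $w_1<1$. By monotonicity of $r$, Eq. (26) then holds uniformly along the sequence. The limit is therefore summable, hence unique, and the convergence holds in $\ell^1$. The spectral densities thus converge uniformly.

## Appendix B: Absence of collective oscillations

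This appendix proves Statement 3. By Eq. (13), it suffices to show that $\mu=\mu^G$ has only one solution, without assuming stationarity. Every solution has entries $|C^x(n,n')|\le\sigma^2+g^2$ and satisfies $C^x\succeq vI$, with $v=\delta^2\sigma^2/4$. The weights in $\mathcal G$ sum to one, so $\mathcal G$ does not increase the supremum norm.

**Strong noise.** Since $C^x\succeq vI$, we may replace $\phi$ in off-diagonal averages, and $\phi^2$ in diagonal ones, by its convolution with a Gaussian of variance $v$. The first and second derivatives of the smoothed functions are bounded by $v^{-1/2}$ and $v^{-1}$. Gaussian interpolation shows that $\langle\phi\phi^T\rangle$ is $(2/v)$-Lipschitz in $C^x$ in the supremum norm. For $\delta\sigma\ge3g$, the mean-field map contracts by $2g^2/v\le8/9$.

**No leak.** For $k\ge1$, let $z(n)$ be the triple formed by the variances of $x(n)$ and $x(n+k)$ and their covariance. At $\delta=1$, it obeys a closed recursion $z(n+1)=\Theta_\sigma(z(n))$.

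The variance map $q\mapsto\sigma^2+g^2\langle\phi^2\rangle$ is increasing, and its ratio to $q$ has negative derivative. If $\sigma>0$ or $g>1$, it therefore has a unique positive fixed point $q$, which attracts all positive variances and has slope below one.

By the Hermite expansion, the modulus of the correlation coefficient contracts by at least $g^2/(g^2+\sigma^2)$ per step. At $\sigma=0$, it still decreases strictly while it lies in $(0,1)$. The Jacobian of $\Theta_\sigma$ at $(q,q,0)$ is diagonal, and its last entry is $g^2\langle d\rangle^2<1$.

For $\sigma>0$, this fixed point attracts all bounded triples uniformly, which proves uniqueness at $\delta=1$. For $\sigma=0$ and $g>1$, its basin contains all nondegenerate triples.

**Small leak.** Let $g>1$ and $\sigma_0\in[0,6g]$. We prove uniqueness for $(\delta,\sigma)$ near $(1,\sigma_0)$ with $\sigma>0$. Compactness, together with the strong-noise case for $\sigma\ge6g$ and $\delta\ge1/2$, then gives $\delta_0(g)$.

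The triples follow $\Theta_{\sigma_0}$ up to a uniformly small error. Suppose that they visit a fixed compact subset of the basin at arbitrarily early times. They then stay near $(q,q,0)$ at all times, where the mean-field map is a contraction in the supremum norm. The supposition is automatic for $\sigma_0>0$. For $\sigma_0=0$, we exclude the two ways in which it could fail. Norms below are in $L^2(\mu)$.

First, while $\|x(n)\|$ is below a fixed small threshold,

$$\|x(n+1)\|\ge\delta g\|\phi(x(n))\|-a\|x(n)\|\ge(1+c)\|x(n)\|.$$

Since $\|x(n)\|^2\ge v>0$, this cannot hold throughout an infinite past. All variances are therefore near $q$.

Second, suppose that the correlation is near $\pm1$. Write $x=x(n)$ and $x'=\pm x(n+k)=(1+t)x+y$, with $y\perp x$ and with $t$ and $\|y\|$ small. For any $\lambda$,

$$\phi(x')-\lambda\phi(x)=\phi'(x)y+t\,x\phi'(x)+(1-\lambda)\phi(x)+O(t^2+\|y\|^2).$$

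The functions $x\phi'(x)$ and $\phi(x)$ are linearly independent, so the linear part has squared norm at least $\langle d^2\rangle\|y\|^2+c[t^2+(1-\lambda)^2]$. It dominates both the remainder and $a\|x'-\lambda x\|$. Also, $g^2\langle d^2\rangle>1$ at the noiseless fixed point, by the Poincaré inequality. Hence

$$\|\pm x(n+k+1)-\lambda x(n+1)\|\ge\delta g\|\phi(x')-\lambda\phi(x)\|-a\|x'-\lambda x\|\ge(1+c)\|y\|.$$

Minimizing over $\lambda$ shows that $\|y\|$ grows geometrically. Since $\|y\|^2\ge v$, this too cannot hold throughout an infinite past. Both thresholds depend only on $g$, which completes the proof.

## Appendix C: Recurrent and transient parts

This appendix gives the Hilbert-space facts used in Part 3. Let $u(n)$ be a bounded sequence in a Hilbert space that depends measurably on the random law $\mu$, such that shifting $\mu$ shifts the sequence. The shift acts unitarily on square-integrable fields of Hilbert–Schmidt operators. By von Neumann's ergodic theorem,

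$$\mathcal C_u=\lim_{T\to\infty}\frac1T\sum_{n=1}^Tu(n)\otimes u(n)$$

exists in mean square, and almost surely along a subsequence. It is positive and shift invariant.

The *recurrent subspace* $\mathcal K$ is the closure of the range of $\mathcal C_u$, and the *recurrent part* $b(n)$ is the projection of $u(n)$ onto it. A sequence is *transient* if its operator $\mathcal C$ vanishes, that is, if $T^{-2}\sum_{n,n'\le T}(u(n),u(n'))^2\to0$. The remainder $\zeta=u-b$ is transient. A sequence is *almost compact* if, almost surely and for every $\epsilon>0$, finitely many balls of radius $\epsilon$ contain it at a set of times of lower density at least $1-\epsilon$.

**(a)** *Adding a transient sequence does not change $\mathcal C_u$. Every shift-invariant positive operator $B$ on the closed span of $u$, with bounded Hilbert–Schmidt norm, has range in $\mathcal K$.*

The first claim follows from Cauchy–Schwarz. For the second, stationarity gives $\mathbb E(\zeta(n),B\zeta(n))=\mathbb E\operatorname{tr}(B\,\mathcal C_\zeta)=0$. Thus $B$ annihilates the $\zeta(n)$, which span the complement of $\mathcal K$. In particular, two sequences with the same closed span, such as $x$ and $h$, have the same $\mathcal K$.

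**(b)** *The recurrent part is almost compact, and an almost compact sequence equals its recurrent part.*

The spectral subspace on which $\mathcal C_u\ge1/j$ is finite dimensional. The distance from $b(n)$ to it is a stationary process that tends to zero as $j\to\infty$. Birkhoff's theorem gives the first claim.

If $u$ is almost compact, so is its projection $\zeta$. In a ball of radius $\epsilon$ and center $z$, we have $\|\zeta(n)\|^2\le|(\zeta(n),z)|+C\epsilon$. Transience makes the time average of $|(\zeta(n),z)|$ vanish along the subsequence, for each of the finitely many centers. Hence $\mathbb E\|\zeta(0)\|^2=0$.

**(c)** *Almost surely, $\liminf_{T\to\infty}\|b(T)-b(0)\|=0$.*

Fix $\epsilon$ and $j$. Call a time $n$ isolated if $\|b(n')-b(n)\|>2\epsilon$ for all $n'\ge n+j$. A ball of radius at most $\epsilon$ contains $b(n)$ for at most $j$ isolated times. By (b), isolated times have density zero. By stationarity, the time $0$ is almost surely not isolated. Taking countably many $\epsilon$ and $j$ proves the claim.
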